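# Strongly first order dependencies beyond the union-closed case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of dependency atoms is *strongly first order* if adding it to first order logic with team semantics does not increase the expressive power of sentences. Galliani characterized the strongly first order dependencies that are both union-closed and domain independent. We remove each hypothesis in turn. Without domain independence, we characterize the strongly first order dependencies that are closed under unions of chains. Without any closure property, we characterize the strongly first order families of domain independent dependencies. We also refute two conjectures of Galliani. In particular, two domain independent dependencies can be strongly first order separately but not together.

## 1. Introduction

We use lax team semantics, as in [G22]. A *dependency* of arity $k\ge1$ is an isomorphism-closed class $D$ of structures $(M,R)$ with $R\subseteq M^k$. A team $X$ satisfies $D\bar x$ if $(M,X(\bar x))\in D$. We write $R\in D$ when $M$ is understood.

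The dependency $D$ is *domain independent* if membership depends only on $R$. It is *union-closed* (respectively *chain-closed*) if, on each domain, it is closed under unions of nonempty families (respectively nonempty chains). A family $\mathcal D$ is *strongly first order* (SFO) if every sentence of $\mathrm{FO}(\mathcal D)$ is equivalent to a first order sentence. A relation is *definable* in a structure if it is first order definable with parameters.

### Previous results

Let $\mathcal L$ be first order logic extended by constancy atoms, all first order upwards closed dependencies, and global disjunction $\sqcup$. The following results are due to Galliani.

* Every sentence of $\mathcal L$ is equivalent to a first order sentence [G15, G19b].
* Downwards closed, and more generally non-jumping, SFO dependencies are definable in $\mathcal L$, provided they are relativizable (a weakening of domain independence) [G19a, G19b].
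* The relativizable $D$ that are SFO together with their complements are characterized in [G21].
* A domain independent, union-closed dependency containing the empty relation is SFO iff it is definable from constancy atoms, nonemptiness atoms and $\sqcup$ [G22].
* The SFO dependencies among the domain independent, inequality-free disjunctive embedded dependencies are characterized in [G25].

These papers leave two conjectures open.

**Definability conjecture** [G19b, Conjecture 2]. Every SFO dependency is definable in $\mathcal L$.

**Family conjecture** [G22, §2]. A family is SFO iff each of its members is.

### New results

For first order $\theta$, write $\theta\hookrightarrow\psi$ for $\neg\theta\vee(\theta\wedge\psi)$. Put
$$\tau_D:=\exists t\,\big(It\wedge\forall\bar x\,(Wt\bar x\hookrightarrow D\bar x)\big).$$
This sentence says that the union of some nonempty family of sections $W_t$, with $t\in I$, lies in $D$. If $\tau_D$ is equivalent to a first order sentence, then $D$ is first order: take $I=M$ and $W=M\times R$.

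**Theorem A (no domain independence).** *A chain-closed dependency $D$ is SFO iff both of the following hold.*

* **(A1)** *$D$ is a Boolean combination of first order upwards closed dependencies.*
* **(A2)** *For all $M$ and $X\subseteq M^k$, every maximal member of $\{S\subseteq X:S\in D\}$ is definable in $(M,X)$.*

*If $D$ is union-closed, then $D$ is SFO iff (A1) holds, iff the single sentence $\tau_D$ is equivalent to a first order sentence.*

The chain-closed class contains the classes treated in [G22] and [G25]. It also contains all disjunctive embedded dependencies with inequalities, which [G25] excludes.

Call the tuple of relations passed to the dependency atoms in a successful evaluation of a sentence a *good outcome*. Section 2 gives the formal definition.

**Theorem B (no closure property).** *A family $\mathcal D$ of domain independent dependencies is SFO iff its members are first order and, for every sentence of $\mathrm{FO}(\mathcal D)$ and every structure, each good outcome is contained in a definable good outcome.*

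**Theorem C.** *There are domain independent SFO dependencies $D_0,D_1$ such that $\{D_0,D_1\}$ is not SFO.*

Theorem C refutes the family conjecture. It also shows that no extension of first order logic by atoms and connectives can remain first order on sentences while defining all domain independent SFO dependencies.

Proposition 7 gives two simple counterexamples to the definability conjecture, one of them union-closed. Corollary 9 extends the cases of the family conjecture proved in [G22, G25]. For dependencies that are neither chain-closed nor domain independent, we prove that the condition in Theorem B is sufficient, but not that it is necessary.

## 2. Preliminaries

"Countable" includes finite. We use the following standard facts from [CK, K, L].

* Every consistent theory in a finite signature has a countable recursively saturated model. In any reduct of such a model, finite tuples of the same type are conjugate under an automorphism of that reduct.
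* Robinson's joint consistency theorem and Lyndon's interpolation theorem, the latter with no polarity restriction on equality. In particular, a sentence preserved under shrinking a relation is equivalent to one in which that relation occurs only negatively.
* For countable $\mathfrak M$, the group $\mathrm{Aut}(\mathfrak M)$ is Polish under pointwise convergence, so the Baire category theorem applies to it.
* A first order sentence defines a Borel set of structures on a fixed countable domain. An uncountable Borel set contains a Cantor set. The set of trees $t\subseteq\omega^{<\omega}$ with an infinite branch is not Borel.

The first lemma is a standard variant of the definability theorems of Svenonius and Kueker–Reyes.

**Lemma 1.** *Let $\mathfrak M$ be a reduct of a countable recursively saturated structure $\mathfrak N$. If $B$ is definable in $\mathfrak N$ but not in $\mathfrak M$, then its setwise stabilizer is closed and nowhere dense in $\mathrm{Aut}(\mathfrak M)$.*

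*Proof.* The stabilizer is a closed subgroup. If it has nonempty interior, it contains the pointwise stabilizer of some finite tuple $\bar a$. Then $\mathfrak N$ omits the recursive type
$$\{B\bar x,\neg B\bar y\}\cup\{\theta(\bar x,\bar a)\leftrightarrow\theta(\bar y,\bar a):\theta\text{ in the signature of }\mathfrak M\}.$$
So a finite part of this type is not realized. Hence $B$ is a Boolean combination of finitely many formulas $\theta(\bar x,\bar a)$, a contradiction. ∎

### Strategies and outcomes

Fix a sentence $\varphi$ in negation normal form. After renaming, assume that no variable is quantified twice. List its occurrences of dependency atoms as $D_1\bar x_1,\dots,D_n\bar x_n$.

A *position* in $\mathfrak M$ is a pair $(\psi,s)$, where $\psi$ is a subformula occurrence and $s$ assigns values to the variables quantified above $\psi$. Positions form the usual evaluation tree, with root $(\varphi,\emptyset)$. The position $(D_i\bar x_i,s)$ has *$i$-label* $s(\bar x_i)$.

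A *strategy* is a set $\sigma$ of positions such that:

* $\sigma$ contains the root and is closed under parents;
* $\sigma$ contains all children of its $\wedge$- and $\forall$-positions, and at least one child of each of its $\vee$- and $\exists$-positions;
* all first order literal positions in $\sigma$ are true.

Its *outcome* is $S=(S_1,\dots,S_n)$, where $S_i$ is the set of its $i$-labels. The strategy and its outcome are *good* if $S_i\in D_i$ for all $i$.

A strategy is just a choice of one team for each subformula, so we may regard it as finitely many relations on $M$. By the rules of team semantics, $\mathfrak M\models\varphi$ iff there is a good strategy. Strategies, and hence outcomes, are closed under nonempty unions and under automorphisms. Unions and inclusions of outcomes are taken coordinatewise.

The next lemma is the flattening idea used in [G15].

**Lemma 2.** *The existence of an outcome contained in $Z=(Z_1,\dots,Z_n)$ is a first order property of $(\mathfrak M,Z)$. If there is one, there is a largest one, and it is uniformly definable in $(\mathfrak M,Z)$.*

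*Proof.* Replace each atom $D_i\bar x_i$ by $Z_i\bar x_i$, and call a position *true* if it is then true in Tarski's sense. By induction from the leaves, a strategy with outcome inside $Z$ has only true positions. Conversely, if the root is true, the positions that are true together with all their ancestors form such a strategy. This strategy is the largest one and is uniformly definable. ∎

**Lemma 3.** *Let the $D_i$ be first order. Suppose that whenever $\sigma$ is good and $(\mathfrak M,\sigma)$ is countable and recursively saturated, the outcome of $\sigma$ is contained in a good outcome definable in $\mathfrak M$. Then this holds for all good strategies in all structures, and $\varphi$ is equivalent to a first order sentence.*

*Proof.* A tuple $S$ is an outcome iff it equals the largest outcome inside $S$. So being a good outcome is first order, as is being a good strategy.

For a tuple of formulas $\theta(\cdot,\bar z)$, let $\alpha_\theta$ be the first order sentence saying that, for some $\bar z$, it defines a good outcome containing the outcome of $\sigma$. Every $(\mathfrak M,\sigma)$ is elementarily equivalent to a countable recursively saturated structure. Hence every model of "$\sigma$ is good" satisfies some $\alpha_\theta$. By compactness, finitely many $\theta$ suffice. Thus $\varphi$ holds iff one of these finitely many tuples defines a good outcome for some $\bar z$. ∎

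Fix $\mathfrak M$ and $D$. A definable relation $Z\supseteq S$ *settles* $S$ if every **definable** $Y$ with $S\subseteq Y\subseteq Z$ lies in $D$. Lemma 2 gives:

> **(∗)** An outcome whose coordinates are all settled, each for its own dependency, is contained in a definable good outcome.

Call $D$ *tame* if it is first order and, in every structure, every member of $D$ is settled. By (∗) and Lemma 3, every family of tame dependencies is SFO.

## 3. Chain-closed dependencies

The following lemma isolates Galliani's chain argument [G22, G25].

**Lemma 4.** *Suppose $\tau_D$ is first order. Let $\mathfrak M$ be a structure with named relations $Y_0\subseteq Y_1\subseteq\cdots$, none of which is in $D$. Then $\bigcup_nY_n\notin D$ in some structure elementarily equivalent to $\mathfrak M$.*

*Proof.* This is clear if $M$ is finite. Otherwise, with new symbols $I,W,c_n$, consider
$$\mathrm{Th}(\mathfrak M)\cup\{\neg\tau_D\}\cup\{Ic_n\wedge\forall\bar x\,(Wc_n\bar x\leftrightarrow Y_n\bar x):n<\omega\}.$$
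Each finite part holds in an expansion of $\mathfrak M$ in which $I$ indexes finitely many of the $Y_n$. In a model of the whole theory, apply $\neg\tau_D$ to the sections indexed by the $c_n$. ∎

Say that $D$ has *bounded alternation* if there is a finite bound on the length of chains $R_0\subseteq R_1\subseteq\cdots$ on a common domain whose members are alternately inside and outside $D$. The next lemma is the usual difference-hierarchy criterion.

**Lemma 5.** *A first order $D$ satisfies (A1) iff it has bounded alternation.*

*Proof.* An upwards closed dependency changes truth value at most once along a chain, which gives one direction.

Suppose (A1) fails. By compactness, there are complete theories $\Sigma_0\ni D$ and $\Sigma_1\ni\neg D$ containing the same $R$-positive sentences. We claim that
$$\Sigma_j(R)\cup\{R\subseteq R'\}\cup\Sigma_{1-j}(R')$$
is consistent for $j=0,1$. Otherwise $\alpha(R)\wedge R\subseteq R'\models\neg\beta(R')$ for some $\alpha\in\Sigma_j$ and $\beta\in\Sigma_{1-j}$. A Lyndon interpolant $\gamma(R')$ is positive. Putting $R'=R$ gives $\gamma\in\Sigma_j\setminus\Sigma_{1-j}$, a contradiction.

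Repeated use of Robinson's theorem now gives alternating chains of every finite length. ∎

### Proof of Theorem A

**Step 1: (A1) and (A2) imply that $D$ is tame, hence SFO.** Let $S\in D$ be a relation on a structure $\mathfrak M$. By Zorn's lemma and (A2), every definable superset of $S$ contains a definable superset of $S$ that lies in $D$. If $S$ were not settled, every definable superset would also contain one that lies outside $D$. This would give an infinite descending alternating chain, contradicting Lemma 5.

**Step 2: if $\tau_D$ is first order, then (A1) holds.** Otherwise Lemma 5 and compactness give a structure with relations $Y_0\subseteq R_0\subseteq Y_1\subseteq\cdots$, where $Y_n\notin D$ and $R_n\in D$. In every elementarily equivalent structure, $\bigcup Y_n=\bigcup R_n\in D$ by chain-closure. This contradicts Lemma 4.

**Step 3: if $D$ is SFO, then (A2) holds.** As in [G19a], we study maximal relations. Here "maximal" means maximal among the subrelations of $X$ that lie in $D$.

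The sentence $\forall\bar x\,(\neg Y\bar x\vee(X\bar x\wedge D\bar x))$ says that some member of $D$ lies between $Y$ and $X$. It has a first order equivalent $E(X,Y)$, which we may take to be negative in $Y$. Then
$$\mu(S,\bar y):=\neg E(X,S\cup\{\bar y\})$$
is positive in $S$. A relation $S\subseteq X$ in $D$ is maximal iff $\forall\bar y\,(S\bar y\vee\mu(S,\bar y))$. For maximal $S$, the formula $\mu(S,\bar y)$ is equivalent to $\neg S\bar y$.

*Claim.* For every first order $\alpha(S)$ in any signature, the statement "some nonempty maximal $S$ satisfies $\alpha$" is first order.

By the preceding remarks, the statement has the form "some nonempty $S\subseteq X$ in $D$ satisfies $\chi$", where $\chi$ is positive in $S$. Write $\chi$ in prenex form $\mathsf Q\bar v\,\delta$, with $r\geq1$ occurrences of $S$ in $\delta$. Obtain $\delta'$ by replacing each $S\bar t$ with $\bigvee_{j\le r}\bar t=\bar y_j$. Consider
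$$\mathsf Q\bar v\,\exists\bar y_1\dots\bar y_r\Big(\delta'\wedge\forall\bar x\,\big((\textstyle\bigwedge_j\bar x\ne\bar y_j)\vee(X\bar x\wedge D\bar x)\big)\Big).$$
Any outcome $S$ is contained in $X$ and contains all the chosen $\bar y_j$. So it is nonempty and, by positivity, satisfies $\chi$.

Conversely, let $\emptyset\ne S\subseteq X$ satisfy $\chi$. Follow Skolem functions for $\chi$. Choose the $\bar y_j$ in $S$ so that they include the arguments of all true $S$-atoms of $\delta$. Send exactly the tuples $\bar x\in S$ to the right disjunct. The outcome is $S$. Since $D$ is SFO, the claim follows.

Now suppose that some maximal $S$ is not definable in $(M,X)$. This is expressed by a first order theory, so we may assume that $(M,X,S)$ is countable and recursively saturated. By Lemma 1 and Baire's theorem, the orbit of $S$ under $\mathrm{Aut}(M,X)$ is uncountable. Hence the Borel set of nonempty maximal relations contains a Cantor set.

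There are therefore finite sets $c_s$, for $s\in2^{<\omega}$, of conditions of the forms $\bar a\in S$ and $\bar a\notin S$, with two properties:

* $c_s$ and $c_{s'}$ are contradictory when $s,s'$ are incomparable;
* along each infinite branch, all the conditions are satisfied by a single nonempty maximal relation.

Using the embedding $(n_0,n_1,\dots)\mapsto0^{n_0}10^{n_1}1\cdots$, we obtain such a system indexed by $\omega^{<\omega}$.

For a tree $t\subseteq\omega^{<\omega}$, let $\alpha(S)$ say that for every $n$, the relation $S$ satisfies $c_s$ for some $s\in t$ of length $n$. This is one first order sentence, interpreted in an expansion of $(M,X)$ by fixed coding relations and a predicate for $t$. Some nonempty maximal $S$ satisfies $\alpha$ iff $t$ has an infinite branch. By the claim, this is a Borel condition on $t$, a contradiction.

**Step 4: for union-closed $D$, (A1) implies (A2).** Suppose (A2) fails. For every $n$ we construct a structure with relations
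$$S_0\subseteq Y_0\subseteq S_1\subseteq\dots\subseteq S_n\subseteq X,\qquad S_j\in D,\quad Y_j\notin D,$$
such that no member of $D$ between $S_0$ and $X$ is definable in $(M,X)$. This contradicts Lemma 5.

For $n=0$, take a nondefinable maximal relation. Given the structure for $n$, enlarge $S_n$ to the largest subrelation of $X$ in $D$. Then $S_n\cup\{\bar y\}\notin D$ for every $\bar y\in X\setminus S_n$. This property and the required ones are expressed by a first order theory. So we may pass to a countable recursively saturated structure that has them all.

By Lemma 1, some $g\in\mathrm{Aut}(M,X)$ moves $S_n$. Replacing $g$ by $g^{-1}$ if necessary, choose $\bar y\in gS_n\setminus S_n$. Put $Y_n=S_n\cup\{\bar y\}$ and $S_{n+1}=S_n\cup gS_n$.

Steps 1–4 prove both assertions of the theorem. ∎

### Failure of the definability conjecture

**Lemma 6.** *If $D$ is definable in $\mathcal L$ and $(M,R)\in D$, then there is $Z\supseteq R$, definable in the pure set $M$, such that all relations between $R$ and $Z$ lie in $D$. In particular, $D$ is tame.*

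*Proof.* We prove the following by induction on $\mathcal L$-formulas $\psi$ over the empty signature. If a team $X$ satisfies $\psi$, then there is an equality formula $\zeta$ with parameters, true throughout $X$, such that every team $Y\supseteq X$ satisfying $\zeta$ pointwise satisfies $\psi$.

For a literal, take the literal. For a constancy atom, take $\bar x=\bar a$ for a suitable $\bar a$. For an upwards closed atom, take $\top$. For $\sqcup$, use a satisfied disjunct. For $\wedge,\vee,\exists,\forall$, apply the same operation to the formulas given by induction. In the cases $\vee$ and $\exists$, evaluate $Y$ by making every choice that those formulas allow. ∎

**Proposition 7.** *The following dependencies are SFO but not definable in $\mathcal L$. Here $\pi_j$ is the $j$-th projection.*

1. *The binary, domain independent, chain-closed dependency "the number of elements with at least two $R$-successors is not exactly one".*
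2. *The ternary union-closed dependency consisting of $\emptyset$ and all $R$ such that*
$$\pi_1R\cup\pi_2R=M\quad\text{and}\quad(\pi_1R\cap\pi_2R\ne\emptyset\ \text{ or }\ \pi_3R\subseteq\pi_1R).$$

*Proof.* (1) If the union of a chain has exactly one branching element, so does some member of the chain. Thus $D$ is chain-closed, and (A1) is clear. If $X\in D$, its only maximal subrelation in $D$ is $X$. Otherwise $X$ has a unique branching element, and the maximal subrelations are obtained by keeping exactly one of its successors. So (A2) holds.

Let $R$ be a bijection between two disjoint infinite sets. Every equality-definable $Z\supseteq R$ contains a pair $(a,b)\notin R$ with $a\in\pi_1R$. Since $R\cup\{(a,b)\}\notin D$, Lemma 6 excludes definability in $\mathcal L$.

(2) Union-closure is immediate. The condition $\pi_3R\subseteq\pi_1R$ can be replaced by $\pi_3R\cap\pi_2R=\emptyset$ without changing $D$, so (A1) holds.

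Partition an infinite $M$ into infinite sets $A,B$, and let $R=A\times B\times A$. Every equality-definable $Z\supseteq R$ contains a triple from $A\times B\times B$. Adding that triple takes $R$ out of $D$, so Lemma 6 applies again. ∎

Thus the normal form of [G22] fails if either of its two hypotheses is dropped.

## 4. Arbitrary domain independent families

The first half of the next proof is the argument of [G22, Proposition 3].

**Lemma 8.** *Let $D$ be domain independent and SFO, and let $(M,R)\in D$. There are a finite $F\subseteq R$ and a sentence $\nu(Y)$ in the signature $\{Y\}$ with parameters from $M$, negative in $Y$, such that $\nu(R)$ holds and every $Y\supseteq F$ satisfying $\nu$ lies in $D$.*

*Proof.* Let $\Gamma(M,R)$ be the elementary diagram of $(M,R)$ together with
$$\{Y\bar a:\bar a\in R\}\cup\{Y\subseteq R,\ \neg D(Y)\}.$$
Suppose it is consistent. Then so is $\Gamma(M',R')$ whenever $(M',R')\equiv(M,R)$, since the finitely many parameters in any finite part can be matched in $M$.

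We therefore obtain an elementary chain $(M_n,R_n)$ of models of $D$, and relations $Y_n\notin D$ with $R_n\subseteq Y_n\subseteq R_{n+1}$. Name all $M_n,R_n,Y_n$ on the domain $\bigcup M_n$. In any elementarily equivalent structure, the $(M_n,R_n)$ again form an elementary chain of models of $D$. By the elementary chain theorem and domain independence, $\bigcup Y_n=\bigcup R_n\in D$ there. This contradicts Lemma 4.

So $\Gamma(M,R)$ is inconsistent. Hence, for some finite $F\subseteq R$ and some $\alpha$ in the elementary diagram,
$$\alpha(R)\wedge Y\subseteq R\ \models\ F\subseteq Y\to D(Y).$$
Let $\nu(Y)$ be a Lyndon interpolant. It is negative in $Y$, and putting $Y=R$ shows that $\nu(R)$ holds. ∎

### Proof of Theorem B

Sufficiency follows from Lemma 3 and does not need domain independence.

For necessity, let $\mathcal D$ be SFO and let $\varphi$ be a sentence of $\mathrm{FO}(\mathcal D)$. By Lemma 3, it suffices to treat a good strategy $\sigma$, with outcome $S$, such that $(\mathfrak M,\sigma)$ is countable and recursively saturated. Put $G=\mathrm{Aut}(\mathfrak M)$.

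A *box* is a nonempty set of the form $\{g\in G:g\bar a'=\bar a\}$. Boxes form a countable base of $G$, and a nonempty intersection of two boxes is a box. A set of boxes is *dense* if it is closed under sub-boxes and contains a sub-box of every box.

A box $U$ *forces* a position $p$ if $p\in g\sigma$ for all $g\in U$. It then forces all ancestors of $p$. If $p\in g\sigma$, then all sufficiently small boxes around $g$ force $p$.

**Step 1: an auxiliary sentence.** Let $\mathfrak N$ be a structure whose domain is the disjoint union of $M$, the positions, the boxes, and *all* dense sets of boxes. Give it constants for the root and for the box $G$, and the following finitely many relations:

* $\mathrm{Move}(U,w,U')$: $U'\subseteq U$ are boxes, and $U'\in w$ if $w$ is a dense set;
* $\mathrm{Next}_\psi(p,U,p')$: $p'$ is a child of $p$, its subformula occurrence is $\psi$, and $U$ forces $p'$;
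* $\mathrm{Lab}_i(p,\bar y)$: $p$ has $i$-label $\bar y$.

For each subformula occurrence $\psi$ of $\varphi$, define $\Phi_\psi(p,U)$, using fresh variables at each stage. For a first order literal, it is $p=p$. For the $i$-th dependency atom, it is $\exists\bar y\,(\mathrm{Lab}_i(p,\bar y)\wedge D_i\bar y)$. Otherwise it is
$$\forall w\,\exists U'\Big(\mathrm{Move}(U,w,U')\wedge\bigwedge_{\psi'\text{ child of }\psi}\forall p'\big(\mathrm{Next}_{\psi'}(p,U',p')\hookrightarrow\Phi_{\psi'}(p',U')\big)\Big).$$
Let $\Phi=\Phi_\varphi(\mathrm{root},G)$. Its dependency atoms correspond one-to-one to those of $\varphi$. Say that a strategy for $\Phi$ *reaches* $(p,U)$ if it reaches the corresponding subformula $\Phi_\psi$ with these values. In that case $U$ forces $p$.

We claim that $\mathfrak N\models\Phi$. Take a countable $\mathfrak N_0\preceq\mathfrak N$ containing $M$, all positions and all boxes. By Baire's theorem, some $g\in G$ belongs to $\bigcup O$ for every dense set $O$ in $\mathfrak N_0$.

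In $\mathfrak N_0$, choose at each quantifier $\exists U'$ all legal boxes containing $g$. There is always at least one. The positions $p$ reached are exactly those of $g\sigma$. So the outcome is $gS$, which is good by domain independence. Thus $\mathfrak N_0\models\Phi$. Since $\mathcal D$ is SFO, $\mathfrak N\models\Phi$ as well.

Fix a good strategy for $\Phi$ in $\mathfrak N$, with outcome $R$. Each $R_i$ is a relation on $M$, and $(M,R_i)\in D_i$ by domain independence. Write $(g\sigma)_p$ for the part of $g\sigma$ consisting of $p$ and its descendants.

**Step 2: if $(p,U)$ is reached, there is a box $V\subseteq U$ such that, for every $g\in V$, all labels of $(g\sigma)_p$ lie in the corresponding coordinates of $R$.**

If $p$ is a leaf, take $V=U$. Otherwise, let $O$ consist of the boxes that are disjoint from $U$ or force some descendant of $p$ whose label is not in $R$. This set is closed under sub-boxes.

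Suppose $O$ is dense. The strategy answers $w=O$ with a box $U'\subseteq U$ that forces such a descendant $q$. Every sub-box of $U'$ forces the whole path to $q$. Following that path through the universal quantifiers $\forall p'$, we see that the strategy reaches $q$. So the label of $q$ is in $R$, a contradiction.

Hence some box $V$ has no sub-box in $O$. It meets $U$, so we may assume $V\subseteq U$. If some $g\in V$ violated the assertion, a small sub-box of $V$ around $g$ would lie in $O$. This proves Step 2.

**Step 3: an outcome of $\varphi$.** Apply Lemma 8 to each $(M,R_i)$, obtaining $F_i$ and $\nu_i$. For each tuple of each $F_i$, choose a path in the strategy for $\Phi$ that produces that tuple as an $i$-label. Collect the finitely many pairs $(p,U)$ on these paths, together with $(\mathrm{root},G)$. For each pair, choose $V$ as in Step 2.

The union of the sets $(g\sigma)_p$, over these pairs and all $g\in V$, is a strategy for $\varphi$. Indeed, each position has its required children in its own set $(g\sigma)_p$, and the collected positions are closed under ancestors. Its outcome $Y$ satisfies
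$$F_i\subseteq Y_i\subseteq R_i.$$
Therefore $\nu_i(Y_i)$ holds. Because the root was included, $Y\supseteq g_0S$ for some $g_0\in G$.

**Step 4: a definable outcome.** In Step 3, we may shrink each $V=\{g:g\bar a'=\bar a\}$ so that $\bar a$ includes all values assigned in $p$. Then $g^{-1}p$ is the same for all $g\in V$. The contribution of this pair to $Y_i$ is $\bigcup_{g\in V}g\Lambda$, where $\Lambda$ is the set of $i$-labels of $\sigma_{g^{-1}p}$. The set $\Lambda$ is definable in $(\mathfrak M,\sigma)$.

Let $\theta_0,\theta_1,\dots$ effectively list the formulas in the signature of $\mathfrak M$ with the appropriate free variables. By homogeneity and recursive saturation,
$$\bigcup_{g\in V}g\Lambda=\bigcap_m\Big\{\bar y:\exists\bar y'\in\Lambda\ \bigwedge_{j<m}\big(\theta_j(\bar y,\bar a)\leftrightarrow\theta_j(\bar y',\bar a')\big)\Big\}.$$
Each set on the right is a Boolean combination of the formulas $\theta_j(\bar y,\bar a)$, so it is definable in $\mathfrak M$. Taking finite unions, we get $Y_i=\bigcap_mZ_{i,m}$ for a decreasing sequence of $\mathfrak M$-definable relations. In $(\mathfrak M,\sigma)$, this sequence is given by a recursive list of formulas with finitely many parameters in total.

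A formula positive in a relation variable that holds of every $Z_{i,m}$ also holds of their intersection. This follows by induction on the formula. The case $\vee$ uses monotonicity, the case $\exists$ uses monotonicity and recursive saturation, and the other cases are immediate.

Applying this to $\neg\nu_i$, we find $m$ such that $\nu_i(Z_{i,m})$ holds for all $i$. Let $Y'$ be the largest outcome inside $(Z_{i,m})_i$. It is definable and contains $Y$. Each $Y'_i$ contains $F_i$ and satisfies $\nu_i$, so $Y'$ is good. Finally, $g_0^{-1}Y'$ is a definable good outcome containing $S$. ∎

**Corollary 9.** *Let $\mathcal D$ be any SFO family of domain independent dependencies. Let each member of $\mathcal E$ be either chain-closed and SFO, or definable in $\mathcal L$. Then $\mathcal D\cup\mathcal E$ is SFO.*

*Proof.* The members of $\mathcal E$ are tame, by the proof of Theorem A and by Lemma 6. Given a good outcome $S$ of a sentence, settle its $\mathcal E$-coordinates by a tuple $Z$ of definable relations. Replace the $\mathcal E$-atoms by literals for $Z$.

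Theorem B, applied to the resulting sentence, gives a definable good outcome $S'$ containing the remaining coordinates of $S$. The largest outcome of the original sentence inside $(S',Z)$ is definable and contains $S$. Its remaining coordinates are exactly $S'$, and its $\mathcal E$-coordinates are good by the choice of $Z$. Apply Lemma 3. ∎

## 5. Proof of Theorem C

Four branches of a tree can split in a balanced way or in a comb. Both shapes occur among the conjugates of a nondefinable branch, much as several splitting types are unavoidable in Blass's partition theorem [B]. Each of our dependencies accepts single branches and one of the two shapes. Either dependency alone can then replace a nondefinable branch by a definable witness, but the two together cannot.

### The dependencies

For $R\subseteq M^6$, let $A$ be the set of elements occurring in $R$, and put
$$T=\pi_{12}R,\qquad N=\pi_{34}R,\qquad P=\pi_5R,\qquad Q=\pi_6R.$$
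Write $\sqsubseteq$ for $T$ and $\le$ for $T\cup N$. Call $R$ a *marked tree* if:

* $R\ne\emptyset$ and $T\cap N=\emptyset$;
* $\le$ is a linear order on $A$;
* $\sqsubseteq$ is a partial order on $A$ in which the predecessors of each element form a chain.

Orders are reflexive. In this section, "chain", "comparable" and "downwards closed" refer to $\sqsubseteq$. Linearity and disjointness give:

> **(†)** If $R\subseteq R^+$ are marked trees, both orders of $R$ are restrictions of those of $R^+$.

Consider two sets of binary words, each with four leaves (maximal words):
$$\Pi_0=\{0,1,00,01,10,11\},\qquad \Pi_1=\{0,1,00,01,000,001\}.$$
For $\varepsilon\in\{0,1\}$, let $R\in D_\varepsilon$ iff $R$ is not a marked tree or one of the following holds.

* **(1)** $P\cup Q$ is a chain.
* **(2)** For some $\ell\in A$, every $p\in P$ satisfies $p<\ell$.
* **(3)** For some $p\in P$ and $\ell\in A$, every $q\in Q$ with $p\sqsubseteq q$ satisfies $q<\ell$.
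* **(4$_\varepsilon$)** There are $\ell,b_1,\dots,b_4\in A$, and elements $e_s\in P$ with $e_s\le\ell$ for $s\in\Pi_\varepsilon$, such that $e_s\sqsubseteq e_t$ iff $s$ is a prefix of $t$, and every $p\in P$ with $p\le\ell$ satisfies $p\sqsubseteq b_j$ for some $j$.

Both dependencies are first order and domain independent, and both contain the empty relation.

### Together they are not SFO

*No marked tree satisfies both (4$_0$) and (4$_1$).* Suppose one does, with pattern elements $e_s$ and $e'_s$ respectively. Take the larger of the two bounds $\ell$, with its elements $b_1,\dots,b_4$, and put $J(x)=\{j:x\sqsubseteq b_j\}$. This set is nonempty for every pattern element. Comparable elements have nested sets, and incomparable elements have disjoint sets.

It follows that $J(e_0)$ and $J(e_1)$ are complementary pairs, while $|J(e'_0)|=3$. The set $J(e'_0)$ meets both pairs, so it must contain both. This is impossible.

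Now consider the following sentence in the signature $\{T,N\}$:
$$\forall u\exists p\Big(u\le p\wedge\forall v\exists q\big(v\le q\wedge p\sqsubseteq q\wedge\forall x_1\dots x_4\,\big((Tx_1x_2\wedge Nx_3x_4)\hookrightarrow(D_0\bar xpq\wedge D_1\bar xpq)\big)\big)\Big).$$
Evaluate it on $\omega$, where $\le$ is the usual order, $T$ is a tree order properly contained in $\le$, and $N={\le}\setminus T$.

In any strategy, both atoms receive the same marked tree, and this marked tree fails (2) and (3). If the strategy is good, then (1) must hold, so $P$ is an infinite chain. Conversely, given an infinite chain, choosing all $p$ and $q$ in it yields a good strategy. So the sentence holds iff there is an infinite chain.

Fix an enumeration of $\omega^{<\omega}$ in which each word comes after its prefixes. Any tree $t\subseteq\omega^{<\omega}$ containing all words of length at most one can be listed in this order. This produces a structure of the above kind, in a Borel manner. If the sentence were first order, having an infinite branch would be a Borel property. Hence $\{D_0,D_1\}$ is not SFO.

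### Each is SFO

Fix $\varepsilon$. "Settled" now refers to $D_\varepsilon$.

**Lemma 10.** *A relation $S\subseteq M^6$ contained in no definable marked tree is settled. If $S$ is contained in a definable marked tree $R^+$, it is settled in each of these cases:*

* *(a) $S$ is not a marked tree;*
* *(b) $P(S)\cup Q(S)$ is contained in a definable chain of $R^+$;*
* *(c) $S$ is a marked tree satisfying (2), (3) or (4$_\varepsilon$).*

*Proof.* For the first assertion, take $Z=M^6$.

(a) If $S=\emptyset$, take $Z=\emptyset$. Otherwise there are $a,b$ occurring in $S$ such that $a\le b$ in $R^+$ but $(a,b)\notin T(S)\cup N(S)$. If not, $S$ would carry the induced orders and be a marked tree. Let $Z$ consist of the tuples of $R^+$ in which neither of the first two pairs is $(a,b)$. By (†), no relation between $S$ and $Z$ is a marked tree.

(b) Let $Z$ consist of the tuples of $R^+$ whose last two entries lie in the given chain. By (†), every marked tree inside $Z$ satisfies (1).

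(c) Fix the finitely many existential witnesses of the condition. They remain available in every superset of $S$. The rest of the condition has the form $P\subseteq P'$ or $Q\subseteq Q'$, where $P'$ or $Q'$ is definable from these witnesses and the orders of $R^+$. Let $Z$ consist of the tuples of $R^+$ that obey this restriction. By (†), every marked tree between $S$ and $Z$ satisfies the same condition. ∎

Take a sentence of $\mathrm{FO}(D_\varepsilon)$ and a good strategy $\sigma$ with outcome $S$, where $(\mathfrak M,\sigma)$ is countable and recursively saturated. By (∗) and Lemma 3, it suffices to find an outcome $U\supseteq S$ whose coordinates are all settled.

Let $K$ be the set of indices $i$ for which $S_i$ is not settled. By Lemma 10, for $i\in K$ the relation $S_i$ is a marked tree inside a definable marked tree $R_i^+$. It fails (2), (3) and (4$_\varepsilon$), so it satisfies (1). Write $P_i,Q_i$ for its last two projections, and let $B_i$ be the downwards closure of $P_i$ in $R_i^+$. Then $B_i$ is a chain.

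Moreover, $Q_i\subseteq B_i$. Indeed, for $q\in Q_i$, the failure of (2) gives $p\in P_i$ with $q\le p$. Since $p$ and $q$ are comparable, $q\sqsubseteq p$. By Lemma 10(b), $B_i$ is contained in no $\mathfrak M$-definable chain. This has two consequences.

* $B_i$ is definable in $(\mathfrak M,\sigma)$ but not in $\mathfrak M$. By Lemma 1, it and each of its conjugates have nowhere dense stabilizers in $\mathrm{Aut}(\mathfrak M)$.
* No downwards closed chain properly contains $B_i$. For an element $x\notin B_i$ of such a chain, the predecessors of $x$ would form a definable chain containing $B_i$.

For $i\notin K$, choose $Z_i$ settling $S_i$. Let $C$ be a finite set of parameters defining all the $Z_i$ and $R_i^+$.

**Splitting all the branches simultaneously.** Put $g_\emptyset=\mathrm{id}$. For $s\in\Pi_\varepsilon$ and $i\in K$, we construct automorphisms $g_s$ fixing $C$ pointwise, and elements $e_{i,s}$, such that
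$$e_{i,t}\in g_sP_i\quad\text{for every nonempty prefix }t\text{ of }s.$$

Suppose $s$ is the empty word or a non-leaf, and has been treated. Choose an automorphism $h$ that fixes $C$ and all previously chosen elements pointwise, and moves $g_sB_i$ for every $i\in K$. Such an $h$ exists because finitely many nowhere dense sets cannot cover a nonempty open set. Put $g_{s0}=g_s$ and $g_{s1}=hg_s$.

For each $i\in K$, the sets $g_{s0}B_i$ and $g_{s1}B_i$ are distinct maximal downwards closed chains of $R_i^+$. Neither contains the other, so we can choose
$$e_{i,s0}\in g_{s0}P_i\setminus g_{s1}B_i,\qquad e_{i,s1}\in g_{s1}P_i\setminus g_{s0}B_i.$$
These two elements are incomparable. If $s$ is nonempty, both lie strictly above $e_{i,s}$, which belongs to both chains. Consequently $e_{i,s}\sqsubseteq e_{i,t}$ iff $s$ is a prefix of $t$.

Let $U=\bigcup_sg_sS$, where $s$ ranges over the four leaves. This is an outcome. It contains $S$, because $g_s=\mathrm{id}$ for the all-zero leaf.

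**Every $U_i$ is settled.** For $i\notin K$, we have $S_i\subseteq U_i\subseteq Z_i$, so $Z_i$ settles $U_i$.

Let $i\in K$. Then $U_i\subseteq R_i^+$, and by Lemma 10(a) we may assume that $U_i$ is a marked tree. All the $e_{i,s}$ lie in $P(U_i)$. Let $\ell$ be the $\le$-largest of them.

*Case 1: for every leaf $s$ there is $b_s\in g_sP_i$ with $\ell\le b_s$.* Any $p\in P(U_i)$ with $p\le\ell$ lies in one of the four chains $g_sP_i$, and so satisfies $p\sqsubseteq b_s$. Thus $U_i$ satisfies (4$_\varepsilon$).

*Case 2: for some leaf $s$, all elements of $g_sP_i$ are $<\ell$.* Then so are all elements of $g_sB_i$. Suppose $q\in Q(U_i)$ and $e_{i,s}\sqsubseteq q$. We have $q\in g_tB_i$ for some leaf $t$. The downwards closed chain $g_tB_i$ then contains both $e_{i,s}$ and $e_{i,t}$, so $t=s$ and $q<\ell$. Thus $U_i$ satisfies (3), with $p=e_{i,s}$.

In both cases, Lemma 10(c) shows that $U_i$ is settled. Hence $D_\varepsilon$ is SFO, and Theorem C is proved. ∎

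## References

[B] A. Blass, A partition theorem for perfect sets, *Proc. Amer. Math. Soc.* 82 (1981).

[CK] C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.

[G15] P. Galliani, Upwards closed dependencies in team semantics, *Inform. and Comput.* 245 (2015). arXiv:1305.4288.

[G19a] P. Galliani, Characterizing downwards closed, strongly first-order, relativizable dependencies, *J. Symbolic Logic* 84 (2019). arXiv:1809.00179.

[G19b] P. Galliani, Characterizing strongly first order dependencies: the non-jumping relativizable case, 2019. arXiv:1902.07794.

[G21] P. Galliani, Doubly strongly first order dependencies, 2021. arXiv:2105.05315.

[G22] P. Galliani, Strongly first order, domain independent dependencies: the union-closed case, 2022. arXiv:2205.06466.

[G25] P. Galliani, Strongly first order disjunctive embedded dependencies in team semantics, 2025. arXiv:2506.15367.

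[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[L] R. C. Lyndon, An interpolation theorem in the predicate calculus, *Pacific J. Math.* 9 (1959).
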